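\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{parskip}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Orb}{\mathcal O}
\newcommand{\Ch}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\Ang}{\mathsf{Ang}}
\newcommand{\Rad}{\mathsf{Rad}}
\newcommand{\Hes}{\mathsf{Hes}}

\title{A Polynomial Spectral Gap at All Temperatures for\\
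Harish-Chandra--Itzykson--Zuber Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Harish-Chandra--Itzykson--Zuber measure has density proportional to
$e^{\tr AX}$ on the Hermitian $n\times n$ matrices $X$ with a prescribed
spectrum. It is far from log-concave, and the classical bounds on the relaxation
time of its Langevin diffusion grow exponentially with the size of $A$. We prove
that this relaxation time is at most $4(n+1)^2$, for every $A$ and every
spectrum. More generally, on any adjoint orbit of a compact Lie group, all
exponential tilts satisfy a Poincar\'e inequality with one constant, linear in
the dimension of the group. The proof combines stochastic localization with the
geometry of the Weyl chamber. Polynomial mixing time bounds follow for the
Langevin diffusion and for a random walk Metropolis chain.
\end{abstract}

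\section{Introduction}

Let $A$ and $B$ be Hermitian $n\times n$ matrices. The
Harish-Chandra--Itzykson--Zuber (HCIZ) measure is the law of $X=UBU^*$ when the
unitary matrix $U$ has density proportional to
\begin{equation}\label{eq:hciz}
  \exp\bigl(\tr AUBU^*\bigr)
\end{equation}
with respect to Haar measure. Its normalizing constant was computed by
Harish-Chandra \cite{HC} for all compact Lie groups, and again by Itzykson and
Zuber \cite{IZ} in their study of two-matrix models. The measure itself is the
posterior law of a rotationally invariant matrix with known spectrum observed in
Gaussian noise. It also appears in quantum inference, and as the exponential
mechanism for differentially private low-rank approximation \cite{LMV}.

The natural local dynamics for this measure is the Langevin diffusion, which adds
noise to Brockett's double bracket flow $\dot X=[[X,A],X]$, see \cite{Brockett}.
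For simple spectra $a_1>\dots>a_n$ and $b_1>\dots>b_n$, the energy $\tr AX$ has
$n!$ critical points, of which only one is a local maximum. This suggests fast
mixing, but gives no rate. Near the maximum, rotation in the plane $(i,j)$ has
stiffness of order
\[ (a_i-a_j)(b_i-b_j)\;. \]
These numbers may be of entirely different sizes. Some degrees of freedom are
then frozen, others are free, and the rest see the full non-convex landscape.

General methods cover the two ends of this range. The Bakry--\'Emery criterion
\cite{BE} applies at high temperature. At very low temperature, spectral gaps can
be derived from the Hessians at the critical points, as done by Menz and
Schlichting \cite{MS} in Euclidean space and by Li and Erdogdu \cite{LE} on
products of spheres. The temperature below which such arguments apply depends on
how non-degenerate the critical points are, which here means on the eigenvalue
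spacings of $A$ and $B$. In between, the perturbation principle of Holley and
Stroock \cite{HS} gives only an exponential bound.

Polynomial-time samplers have been found by other routes. For $B$ of rank one,
see Kapralov and Talwar \cite{KT} and Ge, Lee, Lu and Risteski \cite{GLLR}, who
treat the real analogue. The work closest to ours is that of Leake, McSwiggen and
Vishnoi \cite{LMV}, who sample \eqref{eq:hciz} for general $B$ by mapping it to a
log-concave density on a Gelfand--Tsetlin polytope. These results do not bound
the convergence of a local dynamics on the matrices themselves. To our knowledge,
it has remained open whether the Langevin diffusion has a polynomial spectral gap
for all $A$ and $B$. We show that it does.

\paragraph{Main result for the unitary group}
Write $|\cdot|$ for the Hilbert--Schmidt norm and $\|\cdot\|$ for the operator
norm, and let $\nabla f$ be the gradient of $f$ with respect to infinitesimal
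conjugations of $X$. We prove that every HCIZ measure $\mu$ satisfies
\[ \Var_\mu(f)\ \le\ 4(n+1)^2\int|\nabla f|^2\,d\mu\;. \]
No assumption is made on the norms, ranks or spacings of $A$ and $B$.
Table~\ref{tab:bounds} compares this with the classical estimates.

\begin{table}[t]
\centering
\begin{tabular}{|lll|}
\hline
Method & Range & Poincar\'e constant at most\\
\hline
Bakry--\'Emery & $\|A\|\,\|B\|\le n/16$ & $4/n$\\
Holley--Stroock & all $A,B$ & $n^{-1}e^{2|A||B|}$\\
Theorem~\ref{thm:gap} & all $A,B$ & $4(n+1)^2$\\
\hline
\end{tabular}
\caption{\textit{Bounds on the relaxation time of the Langevin diffusion for the
HCIZ measure. A bound that holds for all $A$ and $B$ cannot be smaller than
$1/4$, see Section~\ref{sec:discussion}.}}
\label{tab:bounds}
\end{table}

\paragraph{Main result for compact Lie groups}
The argument uses only the root system. On any adjoint orbit of a compact
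connected Lie group of dimension $d$, it gives the constant
\[ \frac{8(1+\sqrt d)^2}{r^2}\;, \]
where $r$ is the length of a shortest root.

We use stochastic localization \cite{Eldan,CE} in its filtering form \cite{EM}.
A sample $X$ is observed through Gaussian noise, and the variance of $f(X)$ is
written as the quadratic variation of its conditional expectation. Since $|X|$ is
constant on the orbit, each posterior is again an HCIZ measure, with a moving
parameter $A_t$. The variance thus splits into a part caused by the eigenvectors
of $A_t$ and a part caused by its eigenvalues. We bound the first by a commutator
identity. The second is harder, because the eigenvectors react to a change of the
eigenvalues through inverse powers of the spacings. We control this reaction
along a linearized synchronous coupling of the eigenvalue process, in the spirit
of the damped martingale representation of Capitaine, Hsu and Ledoux \cite{CHL}.

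\paragraph{General lemma for damped flows}
The coupling estimate rests on the following elementary fact about processes that
solve a Riccati equation up to a martingale. For a stopping time $\tau$ and a
process $x$, put
\[ \|x\|_\tau^2\ =\ \E\int_0^\tau|x_t|^2\,dt\;. \]

\begin{lemma}\label{lem:damping}
Let $G,w,\psi,c$ be continuous adapted processes, where $G_t$ is a positive
semidefinite matrix, $w_t$ is a vector, and $0\le\psi_t\le\sqrt d\,c_t$. Suppose
that
\[ G_t-\int_0^tG_s^2\,ds\qquad\text{and}\qquad\psi_t+\int_0^tc_s^2\,ds \]
are local martingales. Let $\tau$ be a bounded stopping time up to which the four
processes are bounded. Then the solution of $\dot v=w-Gv$, $v_0=0$, satisfies
\begin{equation}\label{eq:damping}
  \|Gv\|_\tau\le2\|w\|_\tau\;,\qquad
  \|cv\|_\tau\le2\sqrt d\,\|w\|_\tau\;,\qquad
  \E\bigl[\psi_\tau|v_\tau|^2\bigr]\le2d\,\|w\|_\tau^2\;.
\end{equation}
\end{lemma}

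The bounds involve neither the length of the time interval nor the size of $G$
and $c$. This is the reason why the temperature is absent from our main result.

\begin{proof}[Proof of Lemma~\ref{lem:damping}]
The process $v$ is continuously differentiable and bounded up to $\tau$. The
nonnegative process $\langle v,Gv\rangle$ starts at zero and has drift
\[ |Gv|^2+2\langle Gv,w-Gv\rangle\ =\ |w|^2-|\dot v|^2\;. \]
Hence $\|\dot v\|_\tau\le\|w\|_\tau$. Since $Gv=w-\dot v$, the first bound
follows. The process $\psi|v|^2$ also starts at zero, and has drift
\[ -c^2|v|^2+2\psi\langle v,\dot v\rangle\ \le\ -\tfrac12c^2|v|^2+2d\,|\dot v|^2\;. \]
Therefore $\E[\psi_\tau|v_\tau|^2]+\frac12\|cv\|_\tau^2\le2d\,\|w\|_\tau^2$,
which contains the other two bounds.
\end{proof}

\paragraph{Organization of paper}
Section~\ref{sec:setup} defines the measures on a general adjoint orbit and
describes their localization. Section~\ref{sec:gap} states and proves the
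spectral gap estimate. After two preparatory subsections, the angular and radial
parts of the variance are bounded in Sections~\ref{sec:angular}
and~\ref{sec:radial}, and the result is discussed in
Section~\ref{sec:discussion}. Section~\ref{sec:mixing} derives the mixing time
bounds.

\section{Harish-Chandra measures and their localization}\label{sec:setup}

Let $K$ be a compact connected non-abelian Lie group of dimension $d$. Fix an
$\Ad$-invariant inner product on its Lie algebra $\kk$, and give $K$ the
corresponding bi-invariant metric. For $B\in\kk$, let $\sigma$ be the invariant
probability measure on the orbit $\Orb=\{\Ad_kB:k\in K\}$. For $A\in\kk$ define
\[ \mu_A(dX)\ =\ \frac{e^{\langle A,X\rangle}}{I(A)}\,\sigma(dX)\;,\qquad
   I(A)\ =\ \int_\Orb e^{\langle A,X\rangle}\,\sigma(dX)\;. \]
The gradient $\nabla f:\Orb\to\kk$ of a smooth function $f$ on $\Orb$ is given by
\[ \langle\nabla f(X),Y\rangle\ =\ \frac{d}{ds}\Big|_{s=0}f(\Ad_{e^{sY}}X)\;,
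   \qquad Y\in\kk\;. \]
Euclidean derivatives in the parameter $A$ are denoted by $\partial$. We write
\[ M(A)=\partial\log I(A)\;,\qquad\Sigma(A)=\partial^2\log I(A)\;,\qquad
   \psi(A)=\tr\Sigma(A) \]
for the mean, the covariance operator and the total variance of $\mu_A$.

Fix $A_0\in\kk$. Let $X\sim\mu_{A_0}$, let $W$ be an independent standard
Brownian motion in $\kk$, and set
\[ A_t\ =\ A_0+tX+W_t\;. \]
All martingales below refer to the filtration $(\mathcal F_t)$ generated by
$(A_t)$. The next lemma collects standard facts about this process
\cite{Eldan,EM}, in the form they take on a subset of a sphere.

\begin{lemma}\label{lem:loc}
The conditional law of $X$ given $\mathcal F_t$ is $\mu_{A_t}$, and $(A_t)$ is a
diffusion with generator $\LL=\frac12\Delta+\langle M,\partial\rangle$. For
continuous $g$ on $\Orb$, the function $u_g(A)=\mu_A(g)$ satisfies
\[ \LL u_g=0\;,\qquad\partial u_g(A)=\Cov_{\mu_A}(g,X)\;,\qquad
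   u_g(A_t)\to g(X)\ \text{ a.s.\ as }t\to\infty\;, \]
and
\begin{equation}\label{eq:var}
  \Var_{\mu_{A_0}}(g)\ =\ \E\int_0^\infty|\partial u_g(A_t)|^2\,dt\;.
\end{equation}
Moreover, $\LL\psi=-\|\Sigma\|_\HS^2$.
\end{lemma}

\begin{proof}
By the Cameron--Martin formula, the likelihood of the path up to time $t$ given
$X$ is $\exp(\langle X,A_t-A_0\rangle-t|X|^2/2)$. Since $|X|=|B|$, the posterior
is $\mu_{A_t}$. Hence $A_t-A_0-\int_0^tM(A_s)\,ds$ is a martingale, and it is a
Brownian motion by L\'evy's theorem. This identifies the generator.

The formula for $\partial u_g$ follows by differentiating under the integral.
Both $I$ and $Iu_g$ are eigenfunctions of $\Delta$ with eigenvalue $|B|^2$, which
gives $\LL u_g=0$. As $A_t/t\to X$, the bounded martingale
$u_g(A_t)=\E[g(X)|\mathcal F_t]$ converges to $g(X)$, and It\^o's isometry yields
\eqref{eq:var}. Finally, $\psi=|B|^2-|M|^2$ and $\LL M=0$, so that
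$\LL\psi=-\|\partial M\|_\HS^2=-\|\Sigma\|_\HS^2$.
\end{proof}

\section{Spectral gap of Harish-Chandra measures}\label{sec:gap}

Let $T$ be a maximal torus of $K$ with Lie algebra $\ft$. We regard the roots as
vectors $\alpha\in\ft$ and write $\alpha(a)=\langle\alpha,a\rangle$. Sums and
products over $\alpha$ run over a fixed set of positive roots. The orthogonal
complement of $\ft$ in $\kk$ has an orthonormal basis $(e_\alpha,e_\alpha')$ with
\begin{equation}\label{eq:brackets}
  [h,e_\alpha]=\alpha(h)\,e_\alpha'\;,\qquad
  [h,e_\alpha']=-\alpha(h)\,e_\alpha\;,\qquad
  [e_\alpha,e_\alpha']=\alpha\qquad\text{for }h\in\ft\;.
\end{equation}
Let $r=\min_\alpha|\alpha|$. For $K=U(n)$ with the Hilbert--Schmidt inner
product, $d=n^2$ and $r^2=2$, and multiplication by $i$ identifies $\kk$ with the
Hermitian matrices.

\begin{theorem}\label{thm:gap}
For all $A,B\in\kk$ and all smooth functions $f$ on the orbit of $B$,
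\begin{equation}\label{eq:main}
  \Var_{\mu_A}(f)\ \le\ C_K\int|\nabla f|^2\,d\mu_A
  \qquad\text{with}\qquad C_K\ =\ \frac{8(1+\sqrt d)^2}{r^2}\;.
\end{equation}
In particular, $C_{U(n)}=4(n+1)^2$.
\end{theorem}

The proof is completed at the end of Section~\ref{sec:radial}. We first reduce to
regular $A$ and $B$. Let
\[ \Ch\ =\ \{a\in\ft:\alpha(a)>0\text{ for all positive }\alpha\} \]
be the open Weyl chamber. Every orbit meets its closure, so we may take
$B\in\overline\Ch$. Then $F(k)=f(\Ad_kB)$ is a smooth function on $K/T$, and
\eqref{eq:main} is an inequality for $F$ under the measure proportional to
$e^{\langle A,\Ad_kB\rangle}dk$. For fixed $F$, both of its sides are continuous
in $(A,B)\in\kk\times\ft$. If $B\in\Ch$, then $\Orb\cong K/T$, and every smooth
$F$ on $K/T$ comes from some $f$.

We therefore assume that $B=b\in\Ch$ and that the given parameter, now called
$A_0$, is regular, i.e., conjugate to a point of $\Ch$. We fix $f$ and put
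\[ u(A)=\mu_A(f)\;,\qquad\mathcal E=\int|\nabla f|^2\,d\mu_{A_0}\;. \]

\subsection{Localization in polar coordinates}

The map $(kT,a)\mapsto\Ad_ka$ is a diffeomorphism from $K/T\times\Ch$ onto the
set of regular elements. We view functions of a regular $A$ as
right-$T$-invariant functions of $(k,a)\in K\times\Ch$. For $Y\in\kk$, let $L_Y$
and $R_Y$ be the derivatives at $s=0$ along $ke^{sY}$ and $e^{sY}k$,
respectively. Put
\[ E_\alpha=L_{e_\alpha}\;,\qquad E_\alpha'=L_{e_\alpha'}\;,\qquad
   \Lambda_\alpha=E_\alpha^2+E_\alpha'^{\,2}\;. \]
By \eqref{eq:brackets}, the fields $E_\alpha$ and $E_\alpha'$ move $A$ with
velocities $-\alpha(a)\Ad_ke_\alpha'$ and $\alpha(a)\Ad_ke_\alpha$. Thus, for a
smooth function $F$ of $A$,
\begin{equation}\label{eq:gradpolar}
  |\partial F|^2\ =\ |\partial_aF|^2
  +\sum_\alpha\frac{(E_\alpha F)^2+(E_\alpha'F)^2}{\alpha(a)^2}\;.
\end{equation}
Let $\pi(a)=\prod_\alpha\alpha(a)$. In these coordinates the Laplacian is
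$\Delta_a+2\langle\partial\log\pi,\partial_a\rangle
+\sum_\alpha\alpha(a)^{-2}\Lambda_\alpha$. Since $I$ is $\Ad$-invariant,
\begin{equation}\label{eq:genpolar}
  \LL\ =\ \frac12\Delta_a+\langle\partial\log\Psi(a),\partial_a\rangle
  +\frac12\sum_\alpha\frac{\Lambda_\alpha}{\alpha(a)^2}\;,
  \qquad\Psi(a)=\pi(a)I(a)\;.
\end{equation}
Harish-Chandra's formula \cite{HC} states that, for a constant $c_b\ne0$,
\begin{equation}\label{eq:HC}
  \Psi(a)\ =\ c_b\sum_{s\in\mathcal W}\det(s)\,e^{\langle a,sb\rangle}\;,
\end{equation}
where $\mathcal W$ is the Weyl group. In particular, $\Delta_a\Psi=|b|^2\Psi$.

Let $a_t$ be the point of $\overline\Ch$ conjugate to $A_t$. On the regular set
we have $\LL(1/\Psi)=-|b|^2/(2\Psi)\le0$. Hence $1/\Psi(a_t)$ is a nonnegative
local supermartingale up to the time at which $a_t$ leaves $\Ch$, and it cannot
explode. As $\Psi$ vanishes on the walls, $A_t$ is almost surely regular for all
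$t$.

Define the radial gradient $w(A)=\partial_au(k,a)\in\ft$. By \eqref{eq:var} and
\eqref{eq:gradpolar},
\begin{equation}\label{eq:split}
  \Var_{\mu_{A_0}}(f)\ =\ \Ang+\Rad\;,
\end{equation}
where, with all integrands evaluated at $A_t$,
\[ \Ang=\E\int_0^\infty\sum_\alpha
   \frac{(E_\alpha u)^2+(E_\alpha'u)^2}{\alpha(a)^2}\,dt\;,\qquad
   \Rad=\E\int_0^\infty|w|^2\,dt\;. \]
The two parts will be linked by the second-order quantity
\[ \Hes\ =\ \E\int_0^\infty\sum_\alpha\frac{(\Lambda_\alpha u)^2}{\alpha(a)^2}\,dt\;. \]
By \eqref{eq:brackets}, $\Lambda_\alpha u$ and
$(E_\alpha u)^2+(E_\alpha'u)^2$ are right-$T$-invariant, so these integrands are
indeed functions of $A$.

\subsection{Geometry of the Weyl chamber}

For $a\in\Ch$, consider the symmetric operators on $\ft$ given by
\[ D\ =\ -\partial^2\log\pi\ =\ \sum_\alpha\frac{\alpha\otimes\alpha}{\alpha(a)^2}\;,
   \qquad G\ =\ -\partial^2\log\Psi\;. \]
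The drift of $(a_t)$ has derivative $-G$. The difference $D-G$ is the compression
of $\Sigma(a)$ to $\ft$. Since $\|\Sigma\|_\HS$ is $\Ad$-invariant,
\begin{equation}\label{eq:DG}
  |Dv|\ \le\ |Gv|+\|\Sigma(A)\|_\HS\,|v|
  \qquad\text{for }v\in\ft\text{ and }A=\Ad_ka\;.
\end{equation}

\begin{lemma}\label{lem:G}
On $\Ch$, the operator $G$ is positive semidefinite and $\LL G=G^2$.
\end{lemma}

\begin{proof}
For positivity we use the interpretation of \eqref{eq:HC} as a survival
probability, due to Biane, Bougerol and O'Connell \cite{BBO}. We recall the short
argument. The function
\[ p(a)\ =\ \sum_{s\in\mathcal W}\det(s)\,e^{\langle a,sb-b\rangle} \]
is bounded on $\overline\Ch$, because $\langle a,sb\rangle\le\langle a,b\rangle$
there. It vanishes on the walls and is annihilated by
$\frac12\Delta_a+\langle b,\partial_a\rangle$. Let $\omega$ be a standard
Brownian motion in $\ft$. Since $\langle b,sb\rangle<|b|^2$ for $s\ne1$, we have
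$p(a+tb+\omega_t)\to1$ almost surely. Optional stopping gives
\[ p(a)\ =\ \mathbb P\bigl(a+tb+\omega_t\in\Ch\text{ for all }t\ge0\bigr)\;. \]
The condition on the right defines a convex set of pairs $(a,\omega)$, and Wiener
measure is log-concave \cite{Borell}. Hence $p$ is log-concave, and so is
$\Psi(a)=c_b\,e^{\langle a,b\rangle}p(a)$.

For the identity, note that $\varphi=\log\Psi$ solves
$\Delta_a\varphi+|\partial\varphi|^2=|b|^2$. Differentiating twice gives
$\LL(\partial^2\varphi)+(\partial^2\varphi)^2=0$.
\end{proof}

The next lemma shows that the terms of $Dv$ cannot cancel each other.

\begin{lemma}\label{lem:roots}
For all $a\in\Ch$ and $v\in\ft$,
\[ \sum_\alpha|\alpha|^2\,\frac{\alpha(v)^2}{\alpha(a)^4}\ \le\ |Dv|^2\;. \]
\end{lemma}

\begin{proof}
Put $q_\alpha=\alpha/\alpha(a)$, which depends only on the line through $\alpha$.
Then $Dv=\sum_\alpha\langle q_\alpha,v\rangle q_\alpha$, and the left side of the
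claim is the diagonal part of $|Dv|^2$. It remains to show that
\[ \sum_{\{\alpha,\gamma\},\ \alpha\ne\gamma}\langle q_\alpha,q_\gamma\rangle\,
   \langle q_\alpha,v\rangle\,\langle q_\gamma,v\rangle\ \ge\ 0\;. \]
We group the pairs by the plane that they span and treat each plane separately.
The roots in such a plane form a root system of rank two, so they lie on $m\ge2$
equally spaced lines. Only the projections of $a$ and $v$ to the plane matter.
After rescaling $a$, choose orthonormal coordinates in which these projections
are $(1,0)$ and $(x,y)$. The vectors $q_\alpha$ are then $(1,z_l)$ with
\[ z_l\ =\ \cot(\theta+l\pi/m)\;,\qquad l=0,\dots,m-1\;, \]
for some $\theta$ with $\sin m\theta\ne0$. Let $\kappa=\cot m\theta$. The $z_l$
are the $m$ roots of the monic polynomial
$\operatorname{Re}(z+i)^m-\kappa\operatorname{Im}(z+i)^m$. Their elementary
symmetric functions are therefore
\[ s_1=m\kappa\;,\qquad s_2=-\binom m2\;,\qquad s_3=-\binom m3\kappa\;,\qquad
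   s_4=\binom m4\;. \]
The contribution of the plane equals
\begin{align*}
 \sum_{l<l'}(1+z_lz_{l'})(x+z_ly)(x+z_{l'}y)
 \ &=\ \Bigl[\binom m2+s_2\Bigr]x^2
   +\bigl[(m-1)s_1+s_1s_2-3s_3\bigr]xy\\
 &\qquad+\bigl[s_2+s_2^2-2s_1s_3+2s_4\bigr]y^2\;.
\end{align*}
The first two brackets vanish. The third is nonnegative, since $s_2\le-1$,
$s_1s_3\le0$ and $s_4\ge0$.
\end{proof}

\subsection{Variance along the localization: Angular part}\label{sec:angular}

We apply Lemma~\ref{lem:loc} a second time, now to the gradient of $f$. This
controls second derivatives of $u$. Because $u$ is constant along the torus, a
commutator turns some of them back into first derivatives.

\begin{lemma}\label{lem:angular}
We have
\[ r^2\,\Ang+\tfrac12\,\Hes\ \le\ \mathcal E\;. \]
\end{lemma}

\begin{proof}
Let $N(A)=\mu_A(\nabla f)\in\kk$. Applying \eqref{eq:var} and
\eqref{eq:gradpolar} to each coordinate of $\nabla f$ gives
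\begin{equation}\label{eq:N}
  \E\int_0^\infty\sum_\alpha
  \frac{|E_\alpha N|^2+|E_\alpha'N|^2}{\alpha(a)^2}\,dt\ \le\ \mathcal E\;.
\end{equation}
By invariance of $\sigma$, we have $u(\Ad_gA)=\mu_A(f\circ\Ad_g)$ for $g\in K$.
Differentiating in $g$ shows that $\langle N,Y\rangle=R_Yu$ for all $Y\in\kk$.
The fields $R_Y$ commute with the fields $L_Z$. Hence, for any orthonormal basis
$(Y_j)$ of $\kk$,
\[ |E_\alpha N|^2\ =\ \sum_j(R_{Y_j}E_\alpha u)^2\ =\ \sum_j(L_{Y_j}E_\alpha u)^2\;. \]
The second equality holds because $(R_{Y_j})$ and $(L_{Y_j})$ are both
orthonormal frames on $K$.

Choose a basis that contains $e_\alpha$ and $h=\alpha/|\alpha|$, and keep only
these two terms. Since $L_hu=0$, we get from \eqref{eq:brackets} that
\[ L_hE_\alpha u\ =\ L_{[h,e_\alpha]}u\ =\ |\alpha|\,E_\alpha'u\;. \]
Thus $|E_\alpha N|^2\ge(E_\alpha^2u)^2+|\alpha|^2(E_\alpha'u)^2$. The same
argument applies with $E_\alpha$ and $E_\alpha'$ exchanged. Adding the two
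inequalities yields
\[ |E_\alpha N|^2+|E_\alpha'N|^2\ \ge\ \tfrac12(\Lambda_\alpha u)^2
   +r^2\bigl((E_\alpha u)^2+(E_\alpha'u)^2\bigr)\;. \]
The claim follows from \eqref{eq:N}.
\end{proof}

\subsection{Variance along the localization: Radial part}\label{sec:radial}

The radial gradient solves a linear equation whose source is made of the
functions $\Lambda_\alpha u$. We estimate it by duality, using
Lemma~\ref{lem:damping}.

\begin{lemma}\label{lem:radial}
We have
\[ \Rad\ \le\ \frac{4(1+\sqrt d)^2}{r^2}\,\Hes\;. \]
\end{lemma}

\begin{proof}
Differentiate the equation $\LL u=0$, written as in \eqref{eq:genpolar}, with
respect to $a$. This gives
\begin{equation}\label{eq:w}
  \LL w\ =\ Gw+\sum_\alpha\frac{\Lambda_\alpha u}{\alpha(a)^3}\,\alpha\;.
\end{equation}
Evaluate $w$, $G$, $D$, $\psi$ and $c=\|\Sigma\|_\HS$ along $(A_t)$, and let $v$
be the $\ft$-valued solution of
\[ \dot v\ =\ w-Gv\;,\qquad v_0=0\;. \]
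Take an increasing sequence of compact sets whose interiors exhaust the regular
set. Let $\tau_l$ be the minimum of $l$ and the exit time of $(A_t)$ from the
$l$-th set. Then $\tau_l\uparrow\infty$ almost surely. Fix $l$ and write
$\tau=\tau_l$.

Since $\Sigma$ acts on a space of dimension $d$, we have $\psi\le\sqrt d\,c$. By
Lemmas~\ref{lem:loc} and~\ref{lem:G}, all assumptions of Lemma~\ref{lem:damping}
hold. Combining \eqref{eq:damping} with \eqref{eq:DG},
\begin{equation}\label{eq:Dv}
  \|Dv\|_\tau\ \le\ 2(1+\sqrt d)\,\|w\|_\tau\;.
\end{equation}
Now apply It\^o's formula to $\langle v,w\rangle$. By \eqref{eq:w}, the terms
containing $G$ cancel, and we obtain
\begin{equation}\label{eq:duality}
  \|w\|_\tau^2\ =\ \E\langle v_\tau,w_\tau\rangle
  -\E\int_0^\tau\sum_\alpha\frac{\alpha(v)}{\alpha(a)^2}\,
  \frac{\Lambda_\alpha u}{\alpha(a)}\,dt\;.
\end{equation}
By the Cauchy--Schwarz inequality, Lemma~\ref{lem:roots} and \eqref{eq:Dv}, the
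last expectation has absolute value at most
\[ \frac1r\,\|Dv\|_\tau\,\Hes^{1/2}\ \le\
   \frac{2(1+\sqrt d)}{r}\,\|w\|_\tau\,\Hes^{1/2}\;. \]

For the boundary term, note that
\[ |w(A)|^2\ \le\ |\partial u(A)|^2\ =\ |\Cov_{\mu_A}(f,X)|^2
   \ \le\ \psi(A)\Var_{\mu_A}(f)\;. \]
Put $\delta_l=\E\Var_{\mu_{A_\tau}}(f)$. The third bound in \eqref{eq:damping}
gives
\[ \bigl|\E\langle v_\tau,w_\tau\rangle\bigr|\ \le\
   \E\bigl[\psi_\tau|v_\tau|^2\bigr]^{1/2}\,\delta_l^{1/2}\ \le\
   \sqrt{2d\,\delta_l}\ \|w\|_\tau\;. \]
As $\|w\|_\tau$ is finite, inserting both estimates into \eqref{eq:duality}
yields
\[ \|w\|_{\tau_l}\ \le\ \sqrt{2d\,\delta_l}
   +\frac{2(1+\sqrt d)}{r}\,\Hes^{1/2}\;. \]
By Lemma~\ref{lem:loc}, $\Var_{\mu_{A_t}}(f)\to f(X)^2-f(X)^2=0$ almost surely.
Hence $\delta_l\to0$ by bounded convergence. Letting $l\to\infty$ proves the
lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
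By \eqref{eq:split} and Lemmas~\ref{lem:radial} and~\ref{lem:angular},
\[ \Var_{\mu_{A_0}}(f)\ \le\ \Ang+\frac{4(1+\sqrt d)^2}{r^2}\,\Hes
   \ \le\ C_K\bigl(r^2\,\Ang+\tfrac12\,\Hes\bigr)\ \le\ C_K\,\mathcal E\;. \]
This is \eqref{eq:main} for regular $A$ and $B$. The general case was reduced to
this one after the statement of the theorem.
\end{proof}

\subsection{Discussion of the spectral gap}\label{sec:discussion}

\paragraph{The measure on the group}
The estimate extends from functions of $X=UBU^*$ to functions of $U$.

\begin{corollary}\label{cor:group}
For all Hermitian $A$ and $B$, the probability measure on $U(n)$ with density
proportional to \eqref{eq:hciz} satisfies the Poincar\'e inequality with constant
$4(n+1)^2+1$.
\end{corollary}

\begin{proof}
Given $X$, the matrix $U$ is uniform on a coset of the stabilizer of $B$, which
is a product of unitary groups $U(m)$. The eigenvalues of the Laplacian on $U(m)$
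are $\sum_j\lambda_j(\lambda_j+m+1-2j)$ with integers
$\lambda_1\ge\dots\ge\lambda_m$. For $\lambda\ne0$ this is at least
$\sum_j\lambda_j^2\ge1$. So, for smooth $F$ on $U(n)$, the mean conditional
variance of $F$ given $X$ is at most the mean of $|\nabla F|^2$. The conditional
mean of $F$ is an average of right translates of $F$. Its squared gradient is
therefore at most the conditional mean of $|\nabla F|^2$, and
Theorem~\ref{thm:gap} bounds its variance. Add the two bounds.
\end{proof}

\paragraph{Dependence on the dimension}
The dimension enters the proof only through the inequality
$\tr\Sigma\le\sqrt d\,\|\Sigma\|_\HS$. In particular, the bound on the angular
part is dimension-free. For a lower bound, let $n\ge2$,
$B=\operatorname{diag}(1,0,\dots,0)$ and
$A=\operatorname{diag}(s,s,0,\dots,0)$. As $s\to\infty$, the measure $\mu_A$
converges to the uniform measure on a two-sphere, on which $f(X)=X_{11}-X_{22}$
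is uniform in $[-1,1]$ and $|\nabla f|^2=2(1-f^2)$. The best constant that is
uniform in $A$ and $B$ thus lies between $1/4$ and $4(n+1)^2$. We do not
determine its order.

\paragraph{Real symmetric matrices}
Theorem~\ref{thm:gap} covers all adjoint orbits, including those of the
orthogonal, symplectic and exceptional groups. It does not cover the action of
$O(n)$ on real symmetric matrices, which is not an adjoint action. There the
stabilizer of a regular element is finite, so the commutator in
Lemma~\ref{lem:angular} is unavailable, and so is formula \eqref{eq:HC}.

\section{Mixing of Langevin and Metropolis dynamics}\label{sec:mixing}

We now turn the spectral gap into mixing time bounds. The energy
$V(X)=\langle A,X\rangle$ has gradient $\nabla V=[X,A]$. The Langevin diffusion
on $\Orb$ is the Stratonovich equation
\[ dX_t\ =\ [[X_t,A],X_t]\,dt+\sqrt2\,[\circ\,dW_t,X_t]\;. \]
It is reversible for $\mu_A$, with Dirichlet form $\int|\nabla f|^2\,d\mu_A$.

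For a discrete chain, let $\ell>0$ be any upper bound for $|[X,A]|$ on $\Orb$.
Let $\rho$ be the probability density with respect to Haar measure on $K$ that is
proportional to
\[ \bigl(\ell^{-1}-\dist(1,k)\bigr)_+^2\;. \]
From $X$, the Metropolis chain draws $k\sim\rho$ and moves to $\Ad_kX$ with
probability $\frac12\min\{1,e^{V(\Ad_kX)-V(X)}\}$. Otherwise it stays at $X$.
Since $\rho(k)=\rho(k^{-1})$, the chain is reversible for $\mu_A$, and the factor
$\frac12$ makes its spectrum nonnegative.

\begin{theorem}\label{thm:mixing}
Let $A,B\in\kk$ and $\varepsilon\in(0,1)$. The Langevin diffusion has spectral
gap at least $1/C_K$. The Metropolis chain has spectral gap at least $1/C_K'$,
where
\[ C_K'\ =\ 8e\bigl(1+2C_K(d+2)^2\ell^2\bigr)\;. \]
Started from $\sigma$, they are within total variation distance $\varepsilon$ of
$\mu_A$ as soon as the time, respectively the number of steps, is at least
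\[ C_K\bigl(|A||B|+\log\varepsilon^{-1}\bigr)\;,\qquad\text{respectively}\qquad
   C_K'\bigl(|A||B|+\log\varepsilon^{-1}\bigr)\;. \]
\end{theorem}

For the unitary group one may take $\ell=2\|A\|\,|B|$ when this is nonzero, so
both bounds are polynomial in $n$, $|A||B|$ and $\log\varepsilon^{-1}$. To pass
from the diffusion to the discrete chain we smooth by convolution with $\rho$.
This requires the following estimate.

\begin{lemma}\label{lem:fisher}
The density $\rho$ satisfies
$J:=\int_{\{\rho>0\}}|\nabla\rho|^2\rho^{-1}\,dk\le2(d+2)^2\ell^2$.
\end{lemma}

\begin{proof}
Put $h=1/\ell$, let $B_s$ be the ball of radius $s$ around the identity, and let
$Z$ be the normalizing constant of $\rho$. The distance function is
$1$-Lipschitz, so $J\le4\vol(B_h)/Z$. A bi-invariant metric has nonnegative Ricci
curvature. Hence $\vol(B_s)\ge(s/h)^d\vol(B_h)$ for $s\le h$, by the
Bishop--Gromov inequality, and
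\[ Z\ =\ \int_0^h2(h-s)\vol(B_s)\,ds\ \ge\ \frac{2h^2\vol(B_h)}{(d+1)(d+2)}\;.
   \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
The gap of the diffusion is Theorem~\ref{thm:gap}. For the Metropolis chain, it
suffices to consider smooth $f$. Set
\[ g(X)=\int f(\Ad_kX)\,\rho(k)\,dk\;,\qquad
   \Gamma(X)=\int\bigl(f(\Ad_kX)-f(X)\bigr)^2\rho(k)\,dk\;. \]
Jensen's inequality gives $(f-g)^2\le\Gamma$. By invariance of Haar measure and
$\int L_Y\rho\,dk=0$,
\[ \langle\nabla g(X),Y\rangle\ =\
   -\int\bigl(f(\Ad_kX)-f(X)\bigr)L_Y\rho(k)\,dk\;, \]
so that $|\nabla g|^2\le J\,\Gamma$ by the Cauchy--Schwarz inequality.
Theorem~\ref{thm:gap}, applied to $g$, now yields
\[ \Var_{\mu_A}(f)\ \le\ 2\mu_A\bigl((f-g)^2\bigr)+2\Var_{\mu_A}(g)
   \ \le\ 2(1+C_KJ)\,\mu_A(\Gamma)\;. \]
On the support of $\rho$ we have $|V(\Ad_kX)-V(X)|\le\ell\dist(1,k)\le1$. Each
proposal is thus accepted with probability at least $1/(2e)$, and the Dirichlet
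form of the chain at $f$ is at least $\mu_A(\Gamma)/(4e)$. Together with
Lemma~\ref{lem:fisher}, this gives the gap $1/C_K'$.

Finally, $d\sigma/d\mu_A\le e^{2|A||B|}$, so the initial $\chi^2$-divergence is
at most $e^{2|A||B|}$. For either dynamics, a gap $\lambda$ therefore implies
\[ \TV\bigl(\operatorname{Law}(X_t),\mu_A\bigr)\ \le\
   \tfrac12\,e^{|A||B|-\lambda t}\;, \]
and the mixing time bounds follow.
\end{proof}

\end{document}
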